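\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bt}{\mathbf t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Reciprocity by inclusion--exclusion]{Reciprocity for Eulerian cube complexes by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ act freely and cocompactly on an Eulerian CAT($0$) cube complex
of dimension $n$. Scott proved that the associated multivariate growth
series are multiplied by $(-1)^n$ when their variables are inverted,
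and he derived this from a noncommutative formula for the language of
normal cube paths. We give a short proof of both results. In each case
the series is an entry of the solution of a finite linear system, and
inclusion--exclusion over the faces of a cube carries this system to
the one with inverted variables. The Eulerian hypothesis is used once,
to evaluate an alternating sum.
\end{abstract}

\maketitle

\section{Introduction}

A rational function $F$ satisfies {\em reciprocity} if
\[F(t^{-1})=\pm F(t).\]
Growth series of groups that act on manifolds often have this symmetry.
It was found by Serre \cite{Serre} for affine Coxeter groups, by Floyd
and Plotnick \cite{FP} for certain Fuchsian groups, and by Charney and
Davis \cite{CD} for Coxeter groups whose nerve is an Eulerian sphere.
Scott proved a noncommutative version for right-angled Coxeter groups
in \cite{Scott1} and extended it to groups acting on Eulerian cube
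complexes in \cite{Scott2}. The purpose of this paper is to give a
simpler proof of the last result.

Throughout, $X$ is a CAT($0$) cube complex with vertex set $V$, and $G$
is a group that acts cellularly and cocompactly on $X$ and freely on
$V$. In particular, $X$ is locally finite. Take commuting variables
$\bt=(t_h)$, one for each $G$-orbit $h$ of hyperplanes. For $v,z\in V$,
let $\tau(v,z)$ be the product of the variables $t_{GH}$ over all
hyperplanes $H$ that separate $v$ from $z$. The {\em growth series}
attached to two orbits $x,y\in V/G$ is
\[\cG_{x,y}(\bt)=\sum_{z\in y}\tau(v,z),\]
where $v$ is any vertex in $x$. When $G$ acts freely on $X$, the
vertices $z\in y$ correspond to the homotopy classes of paths from $x$
to $y$ in $X/G$, and $\tau(v,z)$ records the hyperplanes crossed by a
shortest edge path in the class. Thus $\cG_{x,y}$ is the growth series
of the fundamental groupoid studied in \cite{Scott2}.

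The complex $X$ is {\em Eulerian of dimension $n$} if its maximal cubes
all have dimension $n$ and the link of each $k$-cube has Euler
characteristic $1+(-1)^{n-k-1}$. For a free action, $X$ and $X/G$ have
the same links, so the condition can be imposed on either of them.

\begin{Theorem}[Scott \cite{Scott2}]
If $X$ is Eulerian of dimension $n$, then for all $x,y\in V/G$ the
series $\cG_{x,y}(\bt)$ is a rational function, and
\[\cG_{x,y}(\bt^{-1})=(-1)^n\cG_{x,y}(\bt).\]
\end{Theorem}

Scott obtains this by specializing a stronger formula, in noncommuting
variables, for the normal cube paths of Niblo and Reeves \cite{NR}. We
prove that formula as well (Theorem~\ref{thm:nc}). His argument rests
on the fact that the ``anti-incidence matrix'' of an Eulerian sphere is
an involution, whose technical proof takes up a section of
\cite{Scott1}. Okun and Scott \cite{OS} later found an easier proof for
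the growth series in one variable. They determine the inverse of the
matrix $(\cG_{x,y}(t))$ explicitly, by assembling the star of a vertex
from cubes with a product formula and an inductively proved gluing
formula, and then apply the Dehn--Sommerville relations. They do not
treat the noncommutative series.

The proof given here needs neither the anti-incidence theorem nor a
formula for the inverse matrix, and for growth series it needs no
normal form. The idea is as follows. For a cube $C$ with a corner $v$,
let $f(v,C)$ be the part of the growth series at $v$ contributed by
those $z$ for which $v$ is the corner of $C$ {\em farthest} from $z$.
Let $f^\circ(v,C)$ be the part for which $v$ is the {\em nearest}
corner. Each of $f$ and $f^\circ$ is obtained from the other by the
same inclusion--exclusion formula. If $u$ is the corner opposite $v$,
then
\[f(v,C)=\tau(v,u)\,f^\circ(u,C),\]
and this equation is preserved when we interchange $f$ with $f^\circ$
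and $\bt$ with $\bt^{-1}$. One further equation at each vertex
determines $f$. When $X$ is Eulerian, the interchange alters that
equation only by the sign $(-1)^n$.

Several of the ingredients are borrowed. Alternating sums over descent
sets go back to Steinberg's computation of growth series
\cite{Steinberg}, and Lemma~\ref{lem:euler} is the double count
familiar from Klee's proof of the Dehn--Sommerville relations
\cite{Klee}. Sorting vertices by their position relative to the
hyperplanes at $v$, and proving invertibility by setting $t=0$, both
appear in \cite{OS}. The plan of relating a matrix to its reciprocal by
an involution is Scott's \cite{Scott1,Scott2}. What we add is a choice
of unknowns in which that involution is ordinary inclusion--exclusion.

Section~\ref{s:cc} fixes notation and recalls the geometry that we
need. Section~\ref{s:ie} introduces the linear system and proves its
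symmetry. The theorem above is proved in Section~\ref{s:growth} and the
noncommutative formula in Section~\ref{s:char}; these two sections are
independent of each other.

\section{Cube complexes and diagonals}\label{s:cc}

\subsection{Diagonals}
We regard a simplex of the link $\Lk(v)$ as a set of edges at $v$ that
span a cube, and we allow the empty set. Since $X$ is CAT($0$), the
links are flag: edges at $v$ that pairwise span squares form a simplex.
A simplex $d$ of $\Lk(v)$ determines a {\em diagonal}, directed from
$v$ to the opposite corner of the cube, and we use the same letter for
both. We write
\begin{itemize}
\item $\alpha(d)$ and $\omega(d)$ for the initial and terminal vertices,
\item $d^*$ for the reversed diagonal, a simplex of $\Lk(\omega(d))$,
\item $|d|=|d^*|$ for the number of edges in $d$,
\item $\St(d)$ for the set of $c\in\Lk(\alpha(d))$ such that $c\cup d$
  is a simplex.
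\end{itemize}
The empty simplex of $\Lk(v)$ is the {\em trivial} diagonal at $v$,
denoted simply by $v$. The letter $a$ is reserved for nontrivial
diagonals. The notation $c\subseteq d$ always presupposes that
$\alpha(c)=\alpha(d)$.

Let $\cS=(V/G)\sqcup\cA$ be the finite set of $G$-orbits of diagonals,
where $\cA$ consists of the nontrivial ones. For a ring $R$ with
identity, not necessarily commutative, we identify column vectors in
$R^{\cS}$ with $G$-invariant $R$-valued functions on the diagonals of
$X$. Matrices act on the left, and a matrix is invertible exactly when
it acts bijectively. The standard basis vector indexed by $y\in V/G$ is
denoted by $E_y$.

\subsection{Hyperplanes}
We use the following standard facts. Every hyperplane separates $X$
into two components, and a shortest edge path between two vertices
crosses exactly the hyperplanes that separate them, once each. The
hyperplanes separating the two ends of a diagonal $a$ are those dual to
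the edges in $a$, or equivalently to the edges in $a^*$ (see
\cite[Section~4]{Sageev}). In the $1$-skeleton, every $4$-cycle bounds
a square, and any three vertices have a {\em median}, which is a vertex
lying on a shortest path between each two of them
\cite[Theorem~6.1]{Chepoi}.

Put $\tau(a)=\tau(\alpha(a),\omega(a))$. For $v,z\in V$, let the {\em
descent set} $\delta(v,z)$ be the set of edges at $v$ whose hyperplanes
separate $v$ from $z$. Its basic properties are well known (compare
\cite[Section~3]{NR}).

\begin{lemma}\label{lem:descent}
Let $v,z\in V$.
\begin{enumerate}
\item The set $\delta(v,z)$ is a simplex of $\Lk(v)$, and it is empty
  if and only if $v=z$.
\item If $a$ is a diagonal from $v$ to $u$, then
  $a\subseteq\delta(v,z)$ if and only if
  $a^*\cap\delta(u,z)=\emptyset$. In that case
  $\tau(v,z)=\tau(a)\tau(u,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The edges in $\delta(v,z)$ are those that lead closer to $z$, and
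such an edge exists if and only if $v\neq z$. If two of them end at
$v_1$ and $v_2$, the median of $v_1,v_2,z$ is a common neighbor of
$v_1$ and $v_2$ that is closer still to $z$. So the two edges span a
square, and the flag condition applies.

(2) Both conditions say that $z$ is on the same side as $u$ of every
hyperplane separating $v$ from $u$. The hyperplanes separating $v$ from
$z$ are then these ones, together with those separating $u$ from $z$.
\end{proof}

\section{Inclusion--exclusion on Eulerian links}\label{s:ie}

\subsection{Two involutions}
Define operators $D$ (down) and $U$ (up) on $R^{\cS}$ by
\[(Df)(d)=\sum_{c\subseteq d}(-1)^{|c|}f(c),\qquad
  (Uf)(d)=\sum_{e\supseteq d}(-1)^{|e|}f(e).\]
The sum of $(-1)^{|c|}$ over the subsets $c$ of a nonempty finite set
is zero, so $D^2=U^2=I$. Note also that $(Df)(v)=f(v)$ for $v\in V$.
The next lemma is our only use of the Eulerian condition.

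\begin{lemma}\label{lem:euler}
If $X$ is Eulerian of dimension $n$, then
\[(UDf)(d)=(-1)^n\sum_{c\in\St(d)}(-1)^{|c|}f(c).\]
In particular, $(UDf)(v)=(-1)^n(Uf)(v)$ for $v\in V$.
\end{lemma}

\begin{proof}
For any diagonal $b$, the simplices in the link $L$ of its cube,
including the empty one, are the sets $e\setminus b$ with
$e\supseteq b$. Hence
\[\sum_{e\supseteq b}(-1)^{|e|}=(-1)^{|b|}(1-\chi(L))=(-1)^n.\]
The coefficient of $(-1)^{|c|}f(c)$ in $(UDf)(d)$ is
$\sum_{e\supseteq c\cup d}(-1)^{|e|}$. This is $(-1)^n$ if $c\cup d$ is
a simplex, and is an empty sum otherwise.
\end{proof}

\subsection{The linear system}
A {\em weight} is a function $w$ from $\cA$ to the units of $R$. Its
{\em reciprocal} is the weight
\[w'(a)=w(a^*)^{-1}.\]
Fix an operator $P$, which will be $I$ in Section~\ref{s:growth} and
$U$ in Section~\ref{s:char}. Define an $\cS\times\cS$ matrix $M_w$ by
\begin{align*}
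(M_wf)(v)&=(Uf)(v),\\
(M_wf)(a)&=(Pf)(a)-w(a)\,(PDf)(a^*).
\end{align*}

\begin{lemma}\label{lem:swap}
Let $X$ be Eulerian of dimension $n$. If $M_w$ is invertible, then so
is $M_{w'}$, and for all $x,y\in V/G$,
\[(M_{w'}^{-1})_{x,y}=(-1)^n(M_w^{-1})_{x,y}.\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:euler} and the identity $D^2=I$ give, respectively,
\begin{align*}
(M_{w'}Df)(v)&=(-1)^n\,(M_wf)(v),\\
(M_{w'}Df)(a)&=(PDf)(a)-w(a^*)^{-1}(Pf)(a^*)=-w(a^*)^{-1}(M_wf)(a^*).
\end{align*}
So $M_{w'}D$ is obtained from $M_w$ by permuting rows and multiplying
them on the left by units, and $M_{w'}$ is invertible. If $M_wf=E_y$,
the same equations give $M_{w'}Df=(-1)^nE_y$. Since $(Df)(x)=f(x)$, the
formula follows.
\end{proof}

\section{Growth series and an example}\label{s:growth}

\subsection{Proof of reciprocity for growth series}
Take $P=I$ and the weight $w=\tau$. Fix $y\in V/G$, and for a diagonal
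$d$ with initial vertex $v$, define the power series
\[f(d)=\sum_{\substack{z\in y\\ d\subseteq\delta(v,z)}}\tau(v,z).\]
Then $f$ is $G$-invariant and $f(x)=\cG_{x,y}(\bt)$. Changing the order
of summation and using Lemma~\ref{lem:descent}(1), we find
\begin{align*}
(Uf)(v)&=\sum_{z\in y}\tau(v,z)\sum_{e\subseteq\delta(v,z)}(-1)^{|e|}
 =E_y(v),\\
(Df)(d)&=\sum_{z\in y}\tau(v,z)\sum_{c\subseteq d\cap\delta(v,z)}(-1)^{|c|}
 =\sum_{\substack{z\in y\\ d\cap\delta(v,z)=\emptyset}}\tau(v,z).
\end{align*}
(Thus $Df$ is the function $f^\circ$ of the introduction.) By
Lemma~\ref{lem:descent}(2), the second line gives
$f(a)=\tau(a)(Df)(a^*)$. Therefore
\[M_\tau f=E_y.\]

The entries of $M_\tau$ are polynomials in $\bt$. At $\bt=0$ the matrix
is unitriangular, with the trivial diagonals listed first, so
$\det M_\tau$ has constant term $1$. Hence
$\cG_{x,y}(\bt)=(M_\tau^{-1})_{x,y}$ is a rational function. Finally,
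$\tau'(a)=\tau(a)^{-1}$, so $M_{\tau'}$ is obtained from $M_\tau$ by
the substitution $\bt\mapsto\bt^{-1}$. Lemma~\ref{lem:swap}, applied
over the field $\bbQ(\bt)$, gives
$\cG_{x,y}(\bt^{-1})=(-1)^n\cG_{x,y}(\bt)$. \qed

\subsection{An example}
Suppose that $X$ is a square complex whose vertex links are all
$m$-cycles. Set every $t_h$ equal to $t$ and sum over $y$. The system
then has a solution of the form $f(d)=f_{|d|}$, where
\[f_0-mf_1+mf_2=1,\qquad f_1=t(f_0-f_1),\qquad f_2=t^2(f_0-2f_1+f_2).\]
The last two equations give $f_k=(t/(1+t))^kf_0$, and the first gives
\[\sum_y\cG_{x,y}(t)=f_0=\frac{(1+t)^2}{1-(m-2)t+t^2},\]
which is invariant under $t\mapsto t^{-1}$. For $m=6$ this agrees with
the sum of the four series for the genus two surface in
\cite[Section~4]{Scott2}.

\section{Reciprocity for characteristic series}\label{s:char}

\subsection{Normal cube paths}
For diagonals $a$ and $j$, with $j$ possibly trivial, write $a\to j$ if
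$\alpha(j)=\omega(a)$ and no nonempty face of $j$ lies in $\St(a^*)$. A
{\em normal cube path} \cite{NR} is a sequence
$a_1\to a_2\to\cdots\to a_k$ of nontrivial diagonals. Fix $v\in x$.
Each normal cube path from $v$ to a vertex in $y$ projects to a word in
the alphabet $\cA$, and distinct paths give distinct words because $G$
acts freely on $V$. Let $\cL_{x,y}$ be the set of these words,
including the empty word if $x=y$. The {\em characteristic series}
$\lambda_{x,y}$ is their sum, and $\lambda^*_{x,y}$ is the result of
replacing each letter $a$ by $a^*$, keeping the letters in order.

For a weight $w$, define a matrix $Q_w$ whose rows indexed by $V/G$ are
zero, and a row vector $B_x$, by
\[(Q_wg)(a)=w(a)\sum_{j\,:\,a\to j}g(j),\qquad
  B_xg=\sum_{j\in\Lk(v)}g(j)\quad(v\in x).\]
Whenever $I-Q_w$ is invertible, put
\[\lambda_{x,y}(w)=B_x(I-Q_w)^{-1}E_y.\]

The ring used in \cite{Scott1,Scott2} is $\bbQ((\cA))$. It consists of
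the formal $\bbQ$-linear combinations of elements of the free group on
$\cA$ in which the number of inverse letters per term is bounded. For
the weight $a\mapsto a$, the matrix $Q_w$ is the transition matrix
$Q_+$ of \cite{Scott2}, and the expansion $(I-Q_w)^{-1}=\sum_k Q_w^k$
shows that $\lambda_{x,y}(w)=\lambda_{x,y}$. In the same way, $I-Q_w$
is invertible for the weight $a\mapsto a^*$, which gives
$\lambda^*_{x,y}$. The {\em reciprocal} $\overline{\lambda}_{x,y}$ is
by definition the value of $\lambda_{x,y}(w)$ at the weight
$a\mapsto a^{-1}$, if that value exists. This last weight is the
reciprocal of $a\mapsto a^*$. The final assertion below, which is the
general form of Scott's theorem, is therefore a special case of the
first.

\begin{theorem}\label{thm:nc}
Let $X$ be Eulerian of dimension $n$, and let $w$ be a weight in any
ring such that $I-Q_w$ is invertible. Then $I-Q_{w'}$ is invertible,
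and $\lambda_{x,y}(w')=(-1)^n\lambda_{x,y}(w)$ for all $x,y\in V/G$. In
particular, $\overline{\lambda}_{x,y}$ exists in $\bbQ((\cA))$, and
\[\overline{\lambda}_{x,y}=(-1)^n\lambda^*_{x,y}.\]
\end{theorem}

\subsection{Proof of reciprocity for characteristic series}
Take $P=U$, and let $\Sigma$ be the diagonal matrix with entries
$(-1)^{|d|}$. For an arbitrary weight $w$, put
$\tilde w(a)=(-1)^{n+|a|}w(a)$. We show that $I-Q_w$ becomes
$M_{\tilde w}$ after a change of variables.

Given $g\in R^{\cS}$, let $f=U\Sigma g$; that is,
$f(c)=\sum_{j\supseteq c}g(j)$. Then $Uf=\Sigma g$ and $f(x)=B_xg$. By
Lemma~\ref{lem:euler},
\begin{equation}\label{eq:star}
(-1)^n(UDf)(a^*)=\sum_{j\in\Lk(\omega(a))}g(j)
 \sum_{\substack{c\subseteq j\\ c\in\St(a^*)}}(-1)^{|c|}
 =\sum_{j\,:\,a\to j}g(j).
\end{equation}
For the second equality, note that by the flag condition a face $c$ of
$j$ lies in $\St(a^*)$ if and only if each element of $c$ does. So the
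inner sum runs over all subsets of a single set, and that set is empty
exactly when $a\to j$.

It follows that $(M_{\tilde w}f)(v)=g(v)$ and
$(M_{\tilde w}f)(a)=(-1)^{|a|}(g-Q_wg)(a)$, or in matrix form,
\[M_{\tilde w}\,U\Sigma=\Sigma\,(I-Q_w).\]
Hence $M_{\tilde w}$ is invertible if and only if $I-Q_w$ is. In that
case, since $\Sigma E_y=E_y$, we have
$M_{\tilde w}^{-1}E_y=U\Sigma(I-Q_w)^{-1}E_y$, and evaluation at $x$
gives
\[(M_{\tilde w}^{-1})_{x,y}=\lambda_{x,y}(w).\]
Because $|a^*|=|a|$, the reciprocal of $\tilde w$ is $\widetilde{w'}$.
Theorem~\ref{thm:nc} now follows from Lemma~\ref{lem:swap}. \qed

\begin{remark}
The calculation \eqref{eq:star} is valid with any diagonal in place of
$a^*$. It shows that the direct sum of the anti-incidence matrices of
the vertex links, written $[*]J$ in \cite{Scott2}, equals
$(-1)^{n+1}(U\Sigma)^{-1}D(U\Sigma)$. This explains why that matrix is
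an involution: up to sign, it is conjugate to $D$.
\end{remark}

\subsection{Orbihedra}
We have assumed only that $G$ acts freely on $V$, and nothing above
requires $a^*\neq a$ in $\cA$. The proofs therefore cover the extension
to orbihedra given at the end of \cite{Scott2}. Right-angled Coxeter
groups and right-angled mock reflection groups act simply transitively
on the vertices of their cube complexes, so we recover the following.

\begin{corollary}
Let $G$ have finite index in a finitely generated right-angled Coxeter
group or mock reflection group whose cube complex is Eulerian of
dimension $n$. Then for all $x,y\in V/G$,
\[\overline{\lambda}_{x,y}=(-1)^n\lambda_{x,y}^*
\qquad\text{and}\qquad
\cG_{x,y}(\bt^{-1})=(-1)^n\cG_{x,y}(\bt).\]
\end{corollary}

In Sections~\ref{s:cc}--\ref{s:growth}, freeness on $V$ served only to
make $X$ locally finite. The formula for the multivariate growth series
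thus holds for every cocompact cellular action on a locally finite
Eulerian CAT($0$) cube complex, which includes the one-variable
reciprocity of \cite{OS}.

\begin{thebibliography}{99}

\bibitem{CD}
R.~Charney and M.~Davis, \emph{Reciprocity of growth functions of
Coxeter groups}, Geom. Dedicata \textbf{39} (1991), 373--378.

\bibitem{Chepoi}
V.~Chepoi, \emph{Graphs of some CAT($0$) complexes}, Adv. in Appl.
Math. \textbf{24} (2000), 125--179.

\bibitem{FP}
W.~J. Floyd and S.~P. Plotnick, \emph{Symmetries of planar growth
functions}, Invent. Math. \textbf{93} (1988), 501--543.

\bibitem{Klee}
V.~Klee, \emph{A combinatorial analogue of Poincar\'e's duality
theorem}, Canad. J. Math. \textbf{16} (1964), 517--531.

\bibitem{NR}
G.~A. Niblo and L.~D. Reeves, \emph{The geometry of cube complexes and
the complexity of their fundamental groups}, Topology \textbf{37}
(1998), 621--633.

\bibitem{OS}
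B.~Okun and R.~Scott, \emph{Growth series of CAT($0$) cubical
complexes}, arXiv:1812.07755 (2018).

\bibitem{Sageev}
M.~Sageev, \emph{Ends of group pairs and non-positively curved cube
complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

\bibitem{Scott1}
R.~Scott, \emph{Rationality and reciprocity for the greedy normal form
of a Coxeter group}, Trans. Amer. Math. Soc. \textbf{363} (2011),
385--415; arXiv:0809.2251.

\bibitem{Scott2}
R.~Scott, \emph{Eulerian cube complexes and reciprocity}, Algebr. Geom.
Topol. \textbf{14} (2014), 3533--3552; arXiv:1309.7018.

\bibitem{Serre}
J.-P. Serre, \emph{Cohomologie des groupes discrets}, Prospects in
Mathematics, Ann. of Math. Studies, vol.~70, Princeton Univ. Press,
1971, pp.~77--169.

\bibitem{Steinberg}
R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem.
Amer. Math. Soc., no.~80, 1968.

\end{thebibliography}

\end{document}
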